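\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{uthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Free boundary hypersurfaces in cylinders and cones]{Free boundary minimal hypersurfaces and mean curvature flow in cylinders and cones by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.-M. Wheeler used mean curvature flow to show that a compact minimal hypersurface with free boundary in a shrinking neck of a hypersurface of revolution is a flat disk. We prove this theorem in full, in one paragraph, from the Hopf lemma. We also revisit the accompanying theorem on global existence and convergence of rotationally symmetric graphs. As stated it is false: all graphs lying inside the support hypersurface flow for all time if and only if the support is mean convex. We prove this by elementary barrier arguments, and show that on any of the supports considered a global solution converges smoothly to a flat disk.
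\end{abstract}

\maketitle

\section{Introduction}

Free boundary minimal hypersurfaces are the equilibria of the mean curvature flow with free boundary, and it is tempting to classify the former by running the latter. A family of compact immersed hypersurfaces $M_t\subset\R^{n+1}$, $n\ge2$, moves by this flow with support $\Sigma$ if its velocity is its mean curvature vector, $\partial M_t\subset\Sigma$, and $M_t$ meets $\Sigma$ orthogonally along $\partial M_t$. Huisken \cite{Hu} treated graphs in a straight cylinder, and Stahl \cite{St} developed the local theory for general $\Sigma$.

Wheeler \cite{W} considered supports of revolution
\[
\Sigma=\{(x,z)\in\R^n\times\R:\ |x|=w(z)\}
\]
and stated two principal results. The first \cite[Theorems 2.1 and 2.3]{W} is that rotationally symmetric graphs flow for all time and converge to flat disks. The second \cite[Theorem 3.1]{W} is the following uniqueness theorem, obtained there by trapping a minimal hypersurface between two such flows. A \emph{shrinking neck} is a range of heights in which every critical point of $w$ is a weak local minimum.

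\begin{uthm}
A compact connected immersed minimal hypersurface with free boundary in a shrinking neck is a flat horizontal disk. In particular, a catenoid supports exactly one such hypersurface, and a cone supports none.
\end{uthm}

Our proof uses no flow. Unless the hypersurface is horizontal, the Hopf lemma gives $w'>0$ at its lowest point and $w'<0$ at its highest point, and this cannot happen in a neck.

The closest earlier argument we know is that of Barbosa, Freitas, Melo and Vit\'orio \cite[Proposition 2 and Section 3]{BFMV}. They integrate the Laplacian of the height to settle the case in which $w'$ has one sign, and they derive a Minkowski-type identity which applies to the catenoid. The use of the harmonic height function is thus already in their work. By examining its two extreme points instead, we need no integral identity and no sign for $w'$ or $w''$, and we reach every shrinking neck.

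The first result of \cite{W} cannot be proved as stated. Its proof passes directly from a $C^1$ bound to global existence. However, the domain of the graph moves with a speed that involves second derivatives, and the curvature can blow up while the gradient stays bounded. The correct statement is as follows.

\begin{uthm}
Let $w>0$ satisfy the hypotheses at infinity of \cite[Theorem 2.1]{W}. The flow of every rotationally symmetric graph lying inside $\Sigma$ exists for all time if and only if $\Sigma$ is mean convex. Whether or not $\Sigma$ is mean convex, such a flow converges smoothly to a flat disk whenever it exists for all time.
\end{uthm}

Flat disks as barriers, the maximum principle for the gradient, and the decay of area all appear in \cite{W}. We add two observations. Every horizontal plane is a barrier from at least one side, which forces convergence to a single disk. And the logarithmic barrier familiar from boundary gradient estimates \cite[Chapter 14]{GT} can be applied to the angle of the profile curve, where it bounds the curvature. It plays the part of the chord-arc estimate that Langford and Zhu \cite{LZ} proved for curves in convex domains.

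It is known that a smooth flow can pass through its support and that mean convexity prevents this; see Koeller \cite{K} and Edelen \cite{E}. In our counterexample such a crossing creates half of a small loop, which then collapses, as loops do under curve shortening \cite{A}. We do not discuss flows into points where $w$ vanishes, for which see \cite{W,WW}.

Section 2 treats the flow. Section 3 proves the uniqueness theorem and can be read on its own. Neither section uses a result of \cite{W}.

\section{Mean curvature flow with free boundary in an oscillating cylinder}

Let $w:\R\to(0,\infty)$ be smooth. Write $y=|x|$, $\Omega=\{y<w(z)\}$, and
\[
\beta=\arctan w',\qquad m=\frac{n-1}{w}-\frac{w''}{1+(w')^2}.
\]
The mean curvature of $\Sigma=\partial\Omega$ is $m\cos\beta$, so $\Sigma$ is \emph{mean convex} when $m\ge0$. Let $D_c=\{y\le w(c),\ z=c\}$. Throughout this section we assume that
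\begin{equation}\label{ends}
\text{$w'\ge0$ at arbitrarily large $z$, and $w'\le0$ at arbitrarily negative $z$.}
\end{equation}
In \cite{W} it is assumed that, at each end, either $w$ has no finite limit or $zw'>0$ eventually. This implies \eqref{ends}, because a positive function that eventually decreases towards an end has a finite limit there.

The flow of a rotationally symmetric graph $M_t=\{z=u(y,t),\ y\le r(t)\}$, with boundary height $h(t)=u(r(t),t)$, is described by
\begin{equation}\label{flow}
u_t=Qu:=\frac{u_{yy}}{1+u_y^2}+\frac{n-1}{y}\,u_y,\qquad r=w(h),\qquad u_y(r,t)=-w'(h).
\end{equation}
We take $M_0$ to be a smooth graph satisfying the two boundary conditions. Besides the classical maximum principles, we use the following two facts from Stahl's theory \cite{St}. Here $A$ is the second fundamental form.
\begin{itemize}
\item[(S1)] There is a unique immersed flow starting from $M_0$ on a maximal interval $[0,T)$, and it is smooth for $t>0$. If $T<\infty$ and the flow stays in a compact set, then $|A|$ is unbounded as $t\to T$.
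\item[(S2)] If the flow stays in a compact set and $|A|$ is bounded for $t_0\le t<\infty$, then each covariant derivative of $A$ is bounded, up to the boundary, for $t\ge t_0+1$.
\end{itemize}
By uniqueness the flow remains rotationally symmetric.

\subsection{Existence}

\begin{thm}[Existence and convergence]\label{main}
The flow remains a graph on $[0,T)$, and the following hold.
\begin{enumerate}
\item[(i)] If $\Sigma$ is mean convex and $M_0\subset\overline\Omega$, then $T=\infty$.
\item[(ii)] Whenever $T=\infty$, the hypersurfaces $M_t$ converge smoothly to a disk $D_c$ with $w'(c)=0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (i) covers the catenoid $w=\cosh z$, unduloids and round cylinders. Theorem \ref{blowup} shows that mean convexity is necessary. No global bound on $w'$ is assumed.
\end{rmk}

In the next three lemmas we work on the time interval during which $M_t$ is a graph.

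\begin{lem}[Comparison]\label{comp}
Let $b(|x|,t)$ be smooth, with $b_t>Qb$ on the domain of $u$ for $t_1\le t\le t_2$. Suppose that $b_y>-w'(b)$ at every boundary point where $b=u$. If $u<b$ at time $t_1$, then $u<b$ up to time $t_2$.
\end{lem}

\begin{proof}
A first contact in the interior, the axis included, would give $b_t\le u_t=Qu\le Qb$. A first contact on the boundary would give $b_y\le u_y=-w'(b)$.
\end{proof}

For a compact interval $I$, put $r_-=\min_Iw$ and $r_+=\max_Iw$.

\begin{lem}[Horizontal barriers]\label{disks}
Let $I$ be a compact interval containing $c$ and all values of $u$ for $t_1\le t\le t_2$. There is $K=K(n,w,I)$ such that, for every $\delta>0$ and either choice of sign,
\[
\pm w'(c)\ge-\delta\ \text{ and }\ \pm(u(\cdot,t_1)-c)<\delta
\quad\Longrightarrow\quad
\pm(u(\cdot,t_2)-c)<\delta e^{K(1+t_2-t_1)}.
\]
\end{lem}

\begin{proof}
By reflection it is enough to treat the upper sign. Let $C=\max_I|w''|$. Choose $k$ with $2kr_->1+C$, then $K>2kn+(4k^2+k)r_+^2$, and set
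\[
b=c+\delta e^{K(t-t_1)+ky^2}.
\]
Then $Qb\le(2kn+4k^2y^2)(b-c)<b_t$ for $y\le r_+$. At a boundary contact we have $b\in I$, $b-c\ge\delta$ and $y\ge r_-$, so
\[
-w'(b)\le\delta+C(b-c)<2ky(b-c)=b_y .
\]
Now apply Lemma \ref{comp}.
\end{proof}

Letting $\delta\to0$ on compact time intervals, we find that
\begin{equation}\label{oneside}
\text{$u\le c$ is preserved if $w'(c)\ge0$,\quad and\quad $u\ge c$ is preserved if $w'(c)\le0$.}
\end{equation}
By \eqref{ends} and \eqref{oneside}, all values of $u$ lie in one compact interval $I$, which we now fix. In particular $r_-\le r(t)\le r_+$.

\begin{lem}[Gradient estimate]\label{grad}
Let $\lambda=(n-1)/r_+^2$. For $t_1\le t_2$,
\[
\max|u_y(\cdot,t_2)|\le e^{-\lambda(t_2-t_1)}\max|u_y(\cdot,t_1)|+\max_{[t_1,t_2]}|w'(h)|.
\]
\end{lem}

\begin{proof}
Let $p=\pm u_y$ and $W>\max_{[t_1,t_2]}|w'(h)|$. The function $e^{\lambda t}(p-W)$ is negative on the axis and on the boundary. At a positive maximum with $t>t_1$ we would have $p_y=0$ and $p_{yy}\le0$. Differentiating \eqref{flow} would then give $p_t\le-(n-1)p/y^2\le-\lambda p$, so that the function is strictly decreasing in time there. Hence a positive maximum can occur only at $t=t_1$.
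\end{proof}

Thus $u_y$ is uniformly bounded, and $M_t$ is a graph on all of $[0,T)$.

Let $\theta=\arctan u_y$, and let $s$ be arclength along the profile curve, increasing towards the boundary. The principal curvatures are $\theta_s$ and $y^{-1}\sin\theta$, and the upward normal speed is
\begin{equation}\label{speed}
V=u_t\cos\theta=\theta_s+\frac{n-1}{y}\sin\theta=y^{1-n}\big(y^{n-1}\sin\theta\big)_y .
\end{equation}
We shall compare two functions on $M_t$ that vanish on its boundary:
\[
\rho=w(z)-y,\qquad\alpha=\theta+\beta(z).
\]
Note that $|\alpha|<\pi$ and $\rho_s=-\cos\alpha/\cos\beta$.

\begin{lem}[Curvature estimate]\label{curv}
Fix $t_0\in(0,T)$, and suppose that either
\begin{enumerate}
\item[(a)] $\Sigma$ is mean convex and $M_0\subset\overline\Omega$; or
\item[(b)] $|\alpha|\le\pi/3$ for all $t\ge t_0$.
\end{enumerate}
Then $|A|\le Ce^{\mu t}$ on $[t_0,T)$ for some constants $C$ and $\mu\ge0$. In case {\rm(b)} one may take $\mu=0$.
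\end{lem}

\begin{proof}
Let $L=\partial_t-\Delta_{M_t}$, where time derivatives now follow the normal motion. Away from the axis, $\partial_t\theta=V_s$ and $\Delta=\partial_s^2+(n-1)y^{-1}\cos\theta\,\partial_s$ on radial functions. Also $Lz=0$ and $Ly=-(n-1)/y$. Therefore
\begin{align}
L\alpha&=-\frac{n-1}{y^2}\sin\theta\cos\theta-\beta''\sin^2\theta,\label{Lalpha}\\
L\rho&=\frac{n-1}{y}-w''\sin^2\theta=m+\frac{n-1}{yw}\,\rho+\gamma\rho_s,\label{Lrho}
\end{align}
where $\gamma=-w''\cos\beta\cos(\theta-\beta)$ is bounded. The last equality uses the identity $\cos^2\beta-\sin^2\theta=\cos\alpha\cos(\theta-\beta)$.

\smallskip
\emph{Step 1. For $t\ge t_0$ we have $\rho>0$ off the boundary, and $L\rho\ge-C|\rho_s|$ off the axis.}

In case (a) we apply the maximum principle to \eqref{Lrho}. Where $\rho<0$ we have $y>r_-$, so the coefficient of $\rho$ is bounded there. Since $m\ge0$, the inequality $\rho\ge0$ is preserved, and hence $L\rho\ge\gamma\rho_s$. As $\rho>0$ near the axis, the strong maximum principle gives $\rho>0$ off the boundary for $t>0$. In case (b), both claims follow from $\rho_s\le-1/2$ and $L\rho\ge-\max_I|w''|$.

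\smallskip
\emph{Step 2. For suitable $\Lambda_0$ and $\mu$, the function $\Lambda=\Lambda_0e^{\mu(t-t_0)}$ satisfies}
\begin{equation}\label{log}
|\alpha|\le\log(1+\Lambda\rho)\qquad\text{for }t\ge t_0.
\end{equation}

At time $t_0$ this holds for all large $\Lambda_0$, because $\rho>0$ off the boundary, while $\alpha=\rho=0$ and $\rho_s\ne0$ on it. Let $a=\pm\alpha$ and $Z=\Lambda\rho+1-e^a$. Suppose that $Z$ reaches a value $-\varepsilon\in(-\frac12,0)$, and consider a first point where it does so.

This point is not on the boundary, where $Z=0$. Since $e^a=1+\varepsilon+\Lambda\rho$ there, we have $0<a<\pi$ and $\rho<e^\pi/\Lambda_0$. For large $\Lambda_0$ it follows that $y\ge r_-/2$, and so $|La|\le C$ by \eqref{Lalpha}. From $Z_s=0$ we get $\Lambda\rho_s=e^aa_s$. Step 1 now gives
\[
0\ge LZ=\mu\Lambda\rho+\Lambda L\rho+e^a(a_s^2-La)\ge\mu\Lambda\rho+e^a\big(a_s^2-C|a_s|-C\big).
\]
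Consequently
\[
\mu\Lambda\rho+\tfrac12a_s^2\le C_1,\qquad C_1=C_1(n,w,I).
\]
If $a\le\pi/3$, then $|a_s|=e^{-a}\Lambda|\rho_s|\ge\Lambda_0/6$, which is impossible for large $\Lambda_0$. This settles case (b), with $\mu=0$. If $a>\pi/3$, then $\Lambda\rho=e^a-1-\varepsilon>1$, which is impossible for $\mu>C_1$. This proves \eqref{log}.

\smallskip
\emph{Step 3. Conclusion.}

Both sides of \eqref{log} vanish on the boundary, so $|\alpha_s|\le\Lambda|\rho_s|$ there. Hence $\theta_s$, $V$ and $u_t$ are bounded by $C\Lambda$ on the boundary. Differentiating the graph equation in $t$ shows that $u_t$, as a function of $(x,t)$, solves a linear parabolic equation with no zeroth order term. The maximum principle gives $|V|\le|u_t|\le C\Lambda$ everywhere. Integrating \eqref{speed} from the axis yields $y^{-1}|\sin\theta|\le\frac1n\max|V|$, and then \eqref{speed} bounds $\theta_s$ as well.
\end{proof}

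\begin{proof}[Proof of Theorem \ref{main}(i)]
The flow stays in a compact set, and by Lemma \ref{curv}(a) its curvature cannot blow up in finite time. So $T=\infty$ by (S1).
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Since $\frac{d}{dt}|M_t|=-\int_{M_t}V^2$, there are times $t_j\in[j,j+1]$ with $\int_{M_{t_j}}V^2\to0$. Integrating \eqref{speed} and using the Cauchy--Schwarz inequality gives
\[
y^{n-1}|\sin\theta|\le C\|V\|_{L^2(M_t)} .
\]
So $u_y(\cdot,t_j)\to0$ uniformly outside any neighbourhood of the axis. Since $u_y$ is bounded and equals $-w'(h)$ on the boundary,
\[
\delta_j:=\osc u(\cdot,t_j)+|w'(h(t_j))|+1/j\longrightarrow0 .
\]
By Lemma \ref{disks}, $|u-h(t_j)|\le\delta_je^{3K}$ for $t_j\le t\le t_j+2$. These intervals cover all large times. Hence $\osc u(\cdot,t)\to0$ and $w'(h(t))\to0$ as $t\to\infty$.

Suppose that $\liminf h<c<\limsup h$ for some $c$. Then there are arbitrarily late times at which $u<c$ everywhere, and arbitrarily late times at which $u>c$ everywhere. This contradicts \eqref{oneside}, whatever the sign of $w'(c)$. Therefore $u$ converges uniformly to a constant $c$, and $w'(c)=0$.

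Lemma \ref{grad}, applied on $[t/2,t]$, shows that $u_y\to0$ uniformly. So $\alpha\to0$ uniformly, and Lemma \ref{curv}(b) bounds $|A|$ for large times. By (S2) all spatial derivatives of $u$ are then bounded, and $u(r(t)|\xi|,t)\to c$ in $C^\infty(\{|\xi|\le1\})$.
\end{proof}

\subsection{Singularities}

This subsection serves only to show that Theorem \ref{main}(i) is sharp.

\begin{thm}[Singularities without mean convexity]\label{blowup}
If $m$ is negative somewhere, then there is a smooth initial graph, with interior contained in $\Omega$, for which $T<\infty$.
\end{thm}

\begin{rmk}
For $n=2$ and $w=2-e^{-z^2}$ we have $m(0)=-1$. This support is one of the examples given in \cite{W} for Theorem 2.1 of that paper, and it satisfies all the hypotheses of that theorem.
\end{rmk}

\begin{proof}
On the open set $\{m<0\}$ we have $w''>0$, so this set contains a point $z_0$ with $w'(z_0)\ne0$. After a reflection, $w'>0$ on a compact interval $J$ centred at $z_0$. Let $g$ be the inverse of $w|_J$, and let $y_0=w(z_0)$. A direct computation gives
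\[
Qg(y_0)=m(z_0)/w'(z_0)=:-2\sigma<0 .
\]

\emph{The barrier.} Choose a smooth nondecreasing function $f:[0,y_0+\eta]\to J$, for some small $\eta>0$, with three properties: it is constant near $0$, its graph over $[0,y_0)$ lies in $\Omega$, and $f=g+(y-y_0)^4$ on $[y_0-\eta,y_0+\eta]$. For $\varepsilon>0$ set
\[
\psi=Qf+\sigma,\qquad b=f+\varepsilon+t\psi .
\]
Note that $\psi(y_0)=-\sigma$. By continuity there is $\tau>0$, independent of $\varepsilon$, such that $b_t>Qb$ and $b_y>-\min_Jw'$ for $0\le t\le\tau$. Fix $y_1\in(y_0,y_0+\eta)$ so close to $y_0$ that $f+\tau\psi<g$ on $[y_0,y_1]$. For small $\varepsilon$ we then have
\begin{equation}\label{cross}
b(\cdot,\tau)<g\quad\text{on }[y_0,y_1].
\end{equation}

\emph{The initial graph.} Fix $y_2\in(y_0,y_1)$ with $f(y_2)<g(y_1)$. Choose a smooth function $f_*$ on $[0,y_2]$ which equals $f$ on $[0,y_0]$, satisfies $g<f_*\le f$ on $(y_0,y_2)$, and whose graph meets that of $g$ orthogonally at $y_2$. Let $0\le\chi\le1$ be a cutoff function equal to $1$ on $[0,y_0]$ and to $0$ near $y_2$. Take
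\[
u(\cdot,0)=f_*+\tfrac12\varepsilon\chi .
\]
For small $\varepsilon$, the interior of this graph lies in $\Omega$, and $u(\cdot,0)<\min\{b(\cdot,0),g(y_1)\}$.

\emph{The contradiction.} Suppose that $T>\tau$. Let $t_*\le\tau$ be maximal such that $h\ge z_0$ on $[0,t_*]$. By \eqref{oneside} we have $h\le g(y_1)$. So on $[0,t_*]$ we have $r\in[y_0,y_1]$ and $h=g(r)$, and Lemma \ref{comp} gives $u<b$. In view of \eqref{cross}, this forces $t_*<\tau$. Hence $h(t_*)=z_0$ and $r(t_*)=y_0$. It follows that $z_0<b(y_0,t_*)=z_0+\varepsilon-\sigma t_*$, that is,
\[
t_*<\varepsilon/\sigma .
\]
On the other hand, consider
\[
E(t)=\int_{y_0}^{r(t)}(u-g)\,dy .
\]
We have $E(t_*)=0$, while $E(0)\ge\int_{y_0}^{y_2}(f_*-g)\,dy>0$. The integrand vanishes at $r(t)$, so \eqref{flow} gives
\[
E'(t)=\theta(r(t),t)-\theta(y_0,t)+(n-1)\int_{y_0}^{r(t)}\frac{u_y}{y}\,dy .
\]
By Lemma \ref{grad} this is bounded on $[0,t_*]$ independently of $\varepsilon$. Thus $t_*$ has a positive lower bound independent of $\varepsilon$, which is a contradiction when $\varepsilon$ is small.
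\end{proof}

\section{Uniqueness of minimal hypersurfaces with free boundary}

Now let $w\ge0$ be continuous on an interval and smooth where it is positive. This allows cones and all the pinching cylinders of \cite{W}. Call $(z_1,z_2)$ a \emph{shrinking neck} if every $z\in(z_1,z_2)$ with $w(z)>0$ and $w'(z)=0$ is a weak local minimum of $w$. The endpoints may be infinite.

An immersion $F:M^n\to\R^{n+1}$ has \emph{free boundary} on $\Sigma$ if it maps $\partial M$ into the smooth part of $\Sigma$ and its outward conormal is
\[
\nu_\Sigma=\frac{(x/|x|,\,-w'(z))}{\sqrt{1+w'(z)^2}} .
\]
This is the orientation convention of \cite{W}, and it is automatic for a hypersurface that lies inside $\Sigma$ and meets it orthogonally. A bounded hypersurface is understood to be compact, as it must be for the first-contact argument of \cite{W}. We take $M$ connected; otherwise the theorem applies to each component.

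\begin{thm}[Uniqueness in shrinking necks]\label{unique}
Let $F:M^n\to\R^{n+1}$ be a minimal immersion of a compact connected manifold, with free boundary on $\Sigma$. If the heights of $F(M)$ lie in a shrinking neck, then $F$ is a diffeomorphism onto a flat disk $\{|x|\le w(c),\ z=c\}$, where $w(c)>0$ and $w'(c)=0$.
\end{thm}

\begin{proof}
The height $z$ is harmonic on $M$, and its outward conormal derivative is $-w'(z)/\sqrt{1+w'(z)^2}$. Suppose that $z_-:=\min_Mz<z_+:=\max_Mz$. By the strong maximum principle and the Hopf lemma \cite[Lemma 3.4 and Theorem 3.5]{GT}, both extremes are attained on $\partial M$, with negative conormal derivative at the minimum and positive conormal derivative at the maximum. That is,
\[
w'(z_-)>0>w'(z_+).
\]
So the maximum of $w$ over $[z_-,z_+]$ is positive and is attained only in $(z_-,z_+)$. The largest point at which it is attained is a critical point of $w$ but not a weak local minimum. This is impossible in a shrinking neck, so $z$ is a constant $c$.

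It remains to identify the image. The map $F$ is a local diffeomorphism into the plane $\{z=c\}$, so $|x|$ has no interior maximum on $M$. Thus $\partial M$ is nonempty, and the boundary condition gives $w(c)>0$ and $w'(c)=0$. Moreover, $F$ maps the interior of $M$ into the open disk of radius $w(c)$ and maps $\partial M$ into its boundary. It is therefore a covering of the closed disk, hence a diffeomorphism.
\end{proof}

In particular, a shrinking neck contains no compact free boundary minimal hypersurface of any other topological type. The two remaining applications in \cite{W} follow at once.

\begin{cor}[Catenoids and cones]
Among compact connected immersed minimal hypersurfaces, the only one with free boundary on a catenoid is the flat disk spanning its waist. There is none with free boundary on a cone or, more generally, on a support with $w(0)=0$ and $zw'(z)>0$ for $z\ne0$.
\end{cor}

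\begin{proof}
In both cases the whole domain of $w$ is a shrinking neck. For the catenoid, the waist is the only critical point of $w$. In the second case there is no critical point with $w>0$.
\end{proof}

\end{document}
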